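\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tor}{\mathbb T^N}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bf A simple proof of short time existence for a
backward-forward parabolic system of Mean-Field Game type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Cirant, Gianni and Mannucci on
the short time solvability of nonlinear backward-forward parabolic systems
with a regularising final coupling. Once the initial and final values are
subtracted from the unknowns, the system becomes a fixed point equation on
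a fixed ball of $C^{1,0}\times C^{1,0}$. The size and the Lipschitz
constant of the map are both $O(T^{1/p})$, because $T^{1/p}$ is the $L^p$
norm of the constant $1$. The hypotheses are unchanged, and local
uniqueness is also recovered.
\end{abstract}

\section{Introduction}

On the cylinder $Q_T=\tor\times(0,T)$ over the torus $\tor=\R^N/\Z^N$, we
look for a pair $(u,m)$ such that
\begin{equation}\label{P}
\begin{cases}
-u_t-a_{ij}(x,t)u_{x_ix_j}+F(u,m,Du,Dm,x,t)=0 & \text{in } Q_T,\\
m_t-c_{ij}(x,t)m_{x_ix_j}+G(u,m,Du,Dm,D^2u,x,t)=0 & \text{in } Q_T,\\
u(\cdot,T)=h[m(T)],\quad m(\cdot,0)=m_0 & \text{in } \tor.
\end{cases}
\end{equation}
Three features have to be dealt with: 1) the equations run in opposite
directions of time and are tied together at $t=T$ by the regularising
operator $h$; 2) the coupling is of top order, as $G$ contains $D^2u$;
3) $F$ and $G$ are controlled only locally, and may be singular at $m=0$.
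The model case is the system of Mean-Field Games (MFG) \cite{HMC,LL},
\begin{equation}\label{MFG}
\begin{cases}
-u_t-A_{ij}u_{x_ix_j}+H(x,t,Du,m)=0 & \text{in } Q_T,\\
m_t-(A_{ij}m)_{x_ix_j}-\operatorname{div}\big(m\,D_\xi H(x,t,Du,m)\big)=0
 & \text{in } Q_T,\\
u(\cdot,T)=h[m(T)],\quad m(\cdot,0)=m_0 & \text{in } \tor,
\end{cases}
\end{equation}
with Hamiltonian $H=H(x,t,\xi,s)$.

This note gives a simpler proof of the following result of Cirant, Gianni
and Mannucci \cite[Theorem 1.1]{CGM}. Their hypotheses are recalled in
Section \ref{setting}.

\begin{theorem}\label{main}
Assume (A1)--(A5) and let $N+2<p<\infty$. There is $\overline T>0$ such
that, whenever $0<T\le\overline T$, problem \eqref{P} has a solution
$u,m\in W^{2,1}_p(Q_T)$.
\end{theorem}

Local uniqueness, in the sense of \cite[Remark 3.1]{CGM}, is proved in
Remark \ref{unique}. Remark \ref{allq} shows that one $\overline T$ serves
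for all $p$.

The proof in \cite{CGM} truncates $F$ and $G$, sets up a contraction in
$(W^{2,1}_p\cap C^{1,0})\times C^{1,0}$, and finally removes the
truncation. Its small factors have two sources. One is a H\"older estimate
in time, which rests on an embedding inequality of Gianni involving
fractional trace norms \cite[Proposition 2.5]{CGM}. The other is the linear
theory at the second exponent $2p$. We also use the contraction principle,
but for a different map, built on two choices.
\begin{itemize}
\item[(i)] \emph{The unknowns are $u-h[m(T)]$ and $m-m_0$.} The final
coupling then becomes a bounded source term, and all the linear problems
have zero data. On a small ball around the origin, $m$ stays away from $0$
and $u,m,Du,Dm$ are bounded, so there is nothing to truncate.
\item[(ii)] \emph{The backward equation is solved first, and $G$ is
evaluated at the Hessian of its solution.} The map then needs only first
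derivatives of its argument, and it acts on $C^{1,0}\times C^{1,0}$.
\end{itemize}
The only small quantity is now $\|1\|_{L^p(Q_T)}=T^{1/p}$, and a single
chain of estimates gives both the invariance of the ball and the
contraction property. H\"older spaces, fractional spaces, Gianni's
inequality and the second exponent all drop out of the existence proof.
No result of \cite{CGM} is used. We quote two classical linear facts, each
on a fixed time interval: the $L^p$ solvability of one parabolic equation,
and the Sobolev embedding.

Short time existence for MFG with congestion was studied in \cite{GV,Gr},
and contraction arguments for MFG appear before \cite{CGM} in
\cite{Amb,CT}. The scheme of \cite{CGM}, truncation included, was later
adapted to policy iteration in \cite{LST}. We know of no proof of Theorem
\ref{main} in its full generality other than the original one. The devices
we combine are not new in themselves. Updating one equation after the
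other, and exploiting the small measure of $Q_T$, both occur in
\cite{CGM,LST}, where the forward equation comes first. The order in (ii)
is the customary one in existence proofs for MFG by Schauder's theorem.
Reducing to zero data, so that constants do not depend on $T$, is standard
in the theory of maximal regularity (see for instance \cite{De}). Our
contribution is the choice of the map \eqref{map}.

Section \ref{setting} lists the hypotheses and the linear estimate, and
Section \ref{existence} proves the theorem. Section \ref{games} recalls the
application to MFG. The Appendix derives the linear estimate from the two
classical facts.

\medskip
\noindent\emph{Notations}: Repeated indices are summed, $D$ is the gradient
in $x$, and $S^N$ is the set of symmetric $N\times N$ matrices. We write
$\|\cdot\|_p$ for the norm of $L^p(Q_T)$ and $|\cdot|_{C^k}$ for that of
$C^k(\tor)$. The Sobolev space $W^{2,1}_p(Q_T)$ has the norm
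$\|w\|_{2,p}=\|w\|_p+\|Dw\|_p+\|D^2w\|_p+\|w_t\|_p$. The Banach space
$C^{1,0}$ consists of the functions $w$ with $w$ and $Dw$ continuous on
$\overline{Q_T}$, and has the norm $|w|_1=\|w\|_\infty+\|Dw\|_\infty$.
For $p>N+2$ it contains $W^{2,1}_p(Q_T)$. A \emph{solution} of \eqref{P} is
a pair $u,m\in W^{2,1}_p(Q_T)$ with $m>0$ that satisfies the equations
almost everywhere and the initial and final conditions everywhere.

\section{Setting of the problem and a preliminary estimate}\label{setting}

The data are given for $0\le t\le T_0$, and $0<T\le T_0$ throughout. We
collect the first four arguments of $F$ and $G$ in a single variable
$y=(r,s,\xi,\eta)\in\R\times(0,\infty)\times\R^N\times\R^N$, omit the
arguments $(x,t)$, and put
\[
E_K=\{y:\ |r|,\ s,\ 1/s,\ |\xi|,\ |\eta|\le K\}.
\]
The hypotheses are as follows.
\begin{itemize}
\item[(A1)] The matrices $(a_{ij})$ and $(c_{ij})$ are continuous and
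positive definite on $\overline{Q_{T_0}}$.
\item[(A2)] $F$ is measurable in $(x,t)$. For each $K$ there is $L_K$ such
that, for all $y,y'\in E_K$ and all $(x,t)$,
\[
|F(y)|\le L_K,\qquad |F(y)-F(y')|\le L_K|y-y'|.
\]
\item[(A3)] $G$ is measurable in $(x,t)$. For each $K$ there is $L_K$ such
that, for all $y,y'\in E_K$, all $P,P'\in S^N$ and all $(x,t)$,
\begin{gather*}
|G(y,P)|\le L_K(1+|P|),\\
|G(y,P)-G(y',P')|\le L_K(1+|P|)\,|y-y'|+L_K|P-P'|.
\end{gather*}
\item[(A4)] $h$ maps $C^1(\tor)$ to $C^2(\tor)$, and
$|h[\mu]-h[\mu']|_{C^2}\le L_h|\mu-\mu'|_{C^1}$ for some constant $L_h$.
\item[(A5)] $m_0\in W^2_\infty(\tor)$, and $m_0\ge\delta$ for some
$\delta>0$.
\end{itemize}

\begin{remark}
These are the hypotheses of \cite{CGM}. We have only written out what is
implicit there, namely uniform parabolicity, continuity of the coefficients
on the closed cylinder, and measurability in $(x,t)$.
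\end{remark}

The one tool we need is the usual $L^p$ estimate with zero data.

\begin{proposition}\label{linear}
Assume (A1) and let $N+2<p<\infty$. For $f\in L^p(Q_T)$, each of the
problems
\[
\begin{cases}-w_t-a_{ij}w_{x_ix_j}=f,\\ w(\cdot,T)=0,\end{cases}
\qquad\qquad
\begin{cases}w_t-c_{ij}w_{x_ix_j}=f,\\ w(\cdot,0)=0\end{cases}
\]
has exactly one solution in $W^{2,1}_p(Q_T)$, denoted by $S_-f$ and $S_+f$
respectively. The linear operators $S_\pm$ satisfy
\begin{equation}\label{lin}
|S_\pm f|_1+\|S_\pm f\|_{2,p}\le C_p\|f\|_p,
\end{equation}
with $C_p$ independent of $T\in(0,T_0]$.
\end{proposition}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

\section{Proof of the existence theorem}\label{existence}

Below, $C$ stands for constants that depend only on $p$ and on the data.
In particular, they do not depend on $T$.

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: the map.} Consider the closed ball
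\[
B=\big\{z=(v,n)\in C^{1,0}\times C^{1,0}:\
|z|_1:=|v|_1+|n|_1\le\delta/2\big\}.
\]
To each $z\in B$ we attach the functions
\[
m=m_0+n,\qquad \phi=h[m(T)],\qquad u=\phi+v,\qquad y=(u,m,Du,Dm),
\]
where $m_0$ and $\phi$ are regarded as constant in time. By (A5) and (A4),
\[
m\ge\delta/2,\qquad |m|_1\le|m_0|_{C^1}+\delta/2,\qquad
|\phi|_{C^2}\le|h[m_0]|_{C^2}+L_h\delta/2 .
\]
Hence $y$ takes its values in a set $E_K$, with $K$ independent of $z$ and
$T$. Define, in this order,
\begin{equation}\label{map}
\begin{aligned}
f&=a_{ij}\phi_{x_ix_j}-F(y),\\
P&=D^2\phi+D^2S_-f,\\
g&=c_{ij}(m_0)_{x_ix_j}-G(y,P),\\
\Phi(z)&=(S_-f,\,S_+g).
\end{aligned}
\end{equation}
This makes sense: $f$ is bounded by (A2), so $P\in L^p$, and then
$g\in L^p$ by (A3) and (A5).

A fixed point of $\Phi$ gives a solution of \eqref{P}. Indeed, let
$v=S_-f$ and $n=S_+g$. Then $u,m\in W^{2,1}_p(Q_T)$ and $P=D^2u$. Moreover
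$u(\cdot,T)=h[m(T)]$, $m(\cdot,0)=m_0$, and
\begin{align*}
-u_t-a_{ij}u_{x_ix_j}&=f-a_{ij}\phi_{x_ix_j}=-F(y),\\
m_t-c_{ij}m_{x_ix_j}&=g-c_{ij}(m_0)_{x_ix_j}=-G(y,D^2u).
\end{align*}

\textbf{Step 2: $\Phi$ is a contraction of $B$.} Take $z,z'\in B$, mark
with a prime the functions attached to $z'$, and set
\[
d=|z-z'|_1,\qquad \eps=\|1\|_p=T^{1/p}.
\]
By (A4) we have $|\phi-\phi'|_{C^2}\le L_hd$, and so $|y-y'|\le Cd$. Then
(A2) gives $|f|\le C$ and $|f-f'|\le Cd$ pointwise, whence
\begin{equation}\label{ef}
\|f\|_p\le C\eps,\qquad \|f-f'\|_p\le C\eps d.
\end{equation}
Since $|D^2\phi|\le C$ and $|D^2\phi-D^2\phi'|\le Cd$, it follows from
\eqref{lin} and \eqref{ef} that
\begin{equation}\label{eP}
\|P\|_p\le C\eps,\qquad \|P-P'\|_p\le C\eps d.
\end{equation}
By (A3) and (A5) we have $|g|\le C(1+|P|)$ and
$|g-g'|\le C(1+|P|)\,d+C|P-P'|$. So \eqref{eP} yields
\begin{equation}\label{eg}
\|g\|_p\le C\eps,\qquad \|g-g'\|_p\le C\eps d.
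\end{equation}
Inserting \eqref{ef} and \eqref{eg} in \eqref{lin}, we find $C_*$,
independent of $T$, such that
\[
|\Phi(z)|_1\le C_*T^{1/p},\qquad
|\Phi(z)-\Phi(z')|_1\le C_*T^{1/p}\,|z-z'|_1 .
\]
Choose $\overline T\in(0,T_0]$ with
$C_*\overline T^{\,1/p}\le\frac12\min\{1,\delta\}$. For $T\le\overline T$,
the map $\Phi$ sends $B$ into $B$ and has Lipschitz constant at most $1/2$.
By Banach's theorem it has exactly one fixed point in $B$.
\end{proof}

\begin{remark}[Local uniqueness]\label{unique}
By Step 1, \eqref{lin} and \eqref{ef}, the solution just constructed
satisfies
\begin{equation}\label{M}
\|u\|_{2,p}+|u|_1+|m|_1\le M
\end{equation}
for all $M\ge M_0$, where $M_0$ does not depend on $T\le\overline T$.
We claim that \emph{for each $M\ge M_0$ there is $T_M\in(0,\overline T]$
such that, for $T\le T_M$, no other solution satisfies \eqref{M}.}

Let $(u,m)$ be a solution satisfying \eqref{M}, and put $\phi=h[m(T)]$,
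$v=u-\phi$ and $n=m-m_0$. Let $\tau\in(0,T]$ be the largest time such that
$m\ge\delta/2$ on $Q_\tau$. By (A3), the norm of $n_t-c_{ij}n_{x_ix_j}$ in
$L^p(Q_\tau)$ is at most a constant $C_M$ independent of $T$. Fix
$q\in(N+2,p)$. Estimate \eqref{lin} on $Q_\tau$ with exponent $q$, followed
by H\"older's inequality, gives
\[
\sup_{Q_\tau}|n|+\sup_{Q_\tau}|Dn|\le C_qC_M\,T^{1/q-1/p}\le\delta/4
\]
for $T$ small in terms of $M$. Thus $m\ge3\delta/4$ on $Q_\tau$, and
continuity forces $\tau=T$. By (A2) and (A4), the function $f$ of
\eqref{map} is now bounded on $Q_T$ by a constant $C_M'$. Since $v=S_-f$,
we get $|v|_1\le C_pC_M'T^{1/p}\le\delta/4$ for small $T$. So $(v,n)$ lies
in $B$. Also $P=D^2u$ and $n=S_+g$, so $(v,n)$ is the fixed point of
$\Phi$.
\end{remark}

\begin{remark}[All exponents]\label{allq}
Let $p<q<\infty$. At the fixed point $f$ is bounded, so Proposition
\ref{linear} gives $v\in W^{2,1}_q(Q_T)$. Then $P$ and $g$ belong to $L^q$,
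and $n\in W^{2,1}_q(Q_T)$. The solution therefore lies in $W^{2,1}_q(Q_T)$
for every finite $q$, and the time $\overline T$ found for $p=N+3$ works in
Theorem \ref{main} for every $p$.
\end{remark}

\section{Systems from the theory of Mean-Field Games}\label{games}

For completeness we recall from \cite[Section 4]{CGM} how Theorem
\ref{main} applies to \eqref{MFG}.

\begin{corollary}\label{cor}
Assume (A4) and (A5), and let $A\in C^2(\overline{Q_{T_0}};S^N)$ be
positive definite. Suppose that $H$, $D_\xi H$ and the first derivatives of
$D_\xi H$ in $(x,\xi,s)$ are continuous on
$\overline{Q_{T_0}}\times\R^N\times(0,\infty)$, and are locally Lipschitz
in $(\xi,s)$, uniformly in $(x,t)$. Then, for all small $T$, system
\eqref{MFG} has a solution with $u,m\in W^{2,1}_p(Q_T)$ for every finite
$p$.
\end{corollary}

\begin{proof}
Expanding the second equation puts \eqref{MFG} in the form \eqref{P}, with
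$a=c=A$, $F=H$ and
\[
G=-(A_{ij})_{x_ix_j}m-2(A_{ij})_{x_i}m_{x_j}-H_{\xi_i}m_{x_i}
-m\big(H_{\xi_ix_i}+H_{\xi_is}m_{x_i}+H_{\xi_i\xi_j}u_{x_ix_j}\big).
\]
The function $G$ is affine in $D^2u$. Its coefficients, as well as $F$, are
bounded and Lipschitz in $y$ on each $E_K$, uniformly in $(x,t)$. So
(A1)--(A3) hold, and Theorem \ref{main} and Remark \ref{allq} apply.
\end{proof}

Congestion models are included. There
$H=s^\alpha H_1(\xi/s^\alpha)-V(x,t,s)$ with $\alpha>0$, so that
$D_\xi H=DH_1(\xi/s^\alpha)$. Corollary \ref{cor} applies when $H_1$ has
locally Lipschitz second derivatives and $V$ is continuous and locally
Lipschitz in $s>0$, uniformly in $(x,t)$.

\appendix
\section{Appendix}\label{app}

We deduce Proposition \ref{linear} from two classical results. In both,
$I=(t_0,t_1)$ is a bounded interval, $N+2<p<\infty$, and the constant is
allowed to depend on $I$.

\begin{itemize}
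\item[(L)] \emph{Solvability} (a special case of \cite[Theorem 2.1]{Kr}).
On $\R^N\times I$, let $(a_{ij})$ be bounded, uniformly continuous and
uniformly positive definite, and let $b_i,b$ be bounded and measurable. For
every $\psi\in L^p(\R^N\times I)$ there is a unique
$W\in W^{2,1}_p(\R^N\times I)$ with
\[
W_t+a_{ij}W_{x_ix_j}+b_iW_{x_i}+bW=\psi,\qquad W(\cdot,t_1)=0.
\]
It satisfies $\|W\|_{W^{2,1}_p}\le C\|\psi\|_{L^p}$, with $C$ independent
of $\psi$.
\item[(E)] \emph{Embedding} (\cite[Chapter II, Lemma 3.3]{LSU}). Let
$\Omega\subset\R^N$ be a ball. If $w\in W^{2,1}_p(\Omega\times I)$, then
$w$ and $Dw$ are continuous on $\overline{\Omega\times I}$, and
$\sup|w|+\sup|Dw|\le C\|w\|_{W^{2,1}_p}$, with $C$ independent of $w$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{linear}]
\emph{A fixed interval.} Consider the backward problem on $\tor\times I$,
and view $a_{ij}$ and $f$ as periodic functions on $\R^N\times I$. Let
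$\rho(x)=\exp(-\sqrt{1+|x|^2})$, and let $Y$ be the space of functions $w$
such that $w,Dw,D^2w,w_t\in L^p(\rho^p\,dx\,dt)$. This space contains
$W^{2,1}_p(\tor\times I)$. It is invariant under translations in $x$,
because $\rho(x+k)\le e^{|k|}\rho(x)$.

Since $D\rho/\rho$ and $D^2\rho/\rho$ are bounded, $w\mapsto W=\rho w$ is
an isomorphism of $Y$ onto $W^{2,1}_p(\R^N\times I)$. It turns
$-w_t-a_{ij}w_{x_ix_j}=f$ into an equation of the type in (L), with
$\psi=-\rho f$. The backward problem thus has exactly one solution $w$ in
$Y$. Its translates by $k\in\Z^N$ are also solutions, so $w$ is periodic.
On periodic functions the norms of $L^p(\rho^p\,dx\,dt)$ and
$L^p(\tor\times I)$ are equivalent. Therefore (L), together with (E) on a
ball containing $[0,1]^N$, gives \eqref{lin} on $\tor\times I$, with a
constant depending on $I$. The forward problem follows by reversing time.

\emph{Independence of $T$.} Extend $f\in L^p(Q_T)$ by zero to $Q_{T_0}$,
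and solve both problems on $Q_{T_0}$. The forward solution restricts to
$S_+f$ on $Q_T$. The backward solution vanishes for $T\le t\le T_0$, by
uniqueness on that interval, and so it restricts to $S_-f$. Hence the
constant for $I=(0,T_0)$ is valid for every $T\le T_0$.
\end{proof}

\end{document}
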